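\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.3in, bottom=1.6in, left=1.3in, right=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title{A direct proof of Szpiro's small points conjecture\\ for cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small Javanpeykar and von K\"anel showed that a curve of genus at least two over a number field has infinitely many ``small points'', in the sense of Szpiro, if it is a cyclic cover of the projective line of prime degree. We give a short proof of their theorem, with an exponentially smaller bound. The small points are the points above roots of unity, and we estimate their Arakelov height from its definition. Besides the foundations of the theory of arithmetic surfaces, the only deep input is the effective bound for unit equations.
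\end{abstract}

\section{Introduction}

Let $X$ be a curve of genus $g\geq 2$ over a number field $K$, and let $S$ be its set of places of bad reduction. Szpiro's small points conjecture \cite{Sz85} asks for an algebraic point of $X$ whose Arakelov height is effectively bounded in terms of $K$, $S$ and $g$. Javanpeykar and von K\"anel \cite[Theorem 3.1]{JK} found infinitely many such points, with an explicit bound, when $X$ is a cyclic cover of $\PP^1$ of prime degree.

We give a simpler proof of this theorem, which also says which points are small. Choose the coordinate $t$ on $\PP^1$ so that $0,1,\infty$ are branch points. Then every unramified point $x$ such that $t(x)$ is a root of unity is small, see Theorem \ref{thm:main}. For instance, if $g=2$ and $K=\QQ$, then the N\'eron--Tate height and the Arakelov height of these points satisfy
$$\max\bigl(h_{NT}(x),h(x)\bigr)\leq \Bigl(e^{10}\prod_{p\in S}p\Bigr)^{20736}.$$

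We know of two earlier proofs. Both obtain the points from a theorem of Zhang \cite{Zh}, which reduces the problem to bounding the self-intersection of the dualizing sheaf. The proof in \cite{JK} does this with Javanpeykar's estimates in terms of the Belyi degree \cite{Ja} and Khadjavi's effective Belyi theorem \cite{Kh}. The second proof uses the arithmetic Noether formula, the bound of de Jong and R\'emond \cite{JR} for the Faltings height, which rests on comparisons with theta heights, and a lower bound for Faltings' delta invariant. It appears in \cite[Proposition 5.3]{JK}, and it became effective in every genus when Wilms \cite[Corollary 1.2]{Wi} proved an explicit lower bound of this kind. We use none of these results.

Our argument is as follows. The height $h(x)$ is the normalized sum over all places $v$ of $-\log\|dt\|_v(x)$, so it suffices to bound the norms of $dt$ from below. At an infinite place, the symmetry of the cover gives an exact formula for $\|dt\|$ in terms of a logarithmic potential. We bound this potential by expanding differentials in power series on the single disc above $t=\infty$. At a finite place, we write down a smooth chart through $x$ and map it to the minimal model. The sum of these local estimates is
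\begin{equation}\label{eq:comparison}
h(x)\leq (3g+1)h_W(t(x))+(g+1)\sum_i h_W(\lambda_i)+5g,
\end{equation}
where $h_W$ is the Weil height and the $\lambda_i$ are the finite branch points. The $\lambda_i\neq 0,1$ solve unit equations, so the theorem of Gy\H{o}ry and Yu \cite{GY} bounds their heights.

This last step is common to all three proofs. It goes back to Par\v{s}in \cite{Pa} and Oort \cite{Oo}, and for cyclic covers to de Jong and R\'emond \cite{JR}. The logarithmic potential and its relation to the Green function are due to de Jong \cite{dJ}. Javanpeykar \cite{Ja} already estimated the height of a point through the differential of a map to $\PP^1$, with other local tools. The inequality between $h_{NT}$ and $h$ comes from an observation of Szpiro, see \cite[Lemma 4.4]{JK}. We prove what we need of these ideas. Our contribution is the inequality (\ref{eq:comparison}) and its elementary proof.

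Section \ref{sec:conj} recalls the heights and the conjectures, and Section \ref{sec:results} contains the statements. We prove (\ref{eq:comparison}) in Section \ref{sec:heights}. In Section \ref{sec:cyclic} we bound the heights of the branch points and deduce the theorem.

Curves are smooth, projective and geometrically connected. Let $L$ be a number field. We write $D_L$ for the absolute value of its discriminant. For a finite place $v$ of $L$, we let $N_v$ be the size of the residue field and we put $|\alpha|_v=N_v^{-\ord_v(\alpha)}$. For an embedding $v:L\hookrightarrow\CC$ we put $|\alpha|_v=|v(\alpha)|$. A sum $\sum_v$ runs over all finite places and all $[L:\QQ]$ embeddings. Thus $[L:\QQ]h_W(\alpha)=\sum_v\log^+|\alpha|_v$, where $\log^+=\max(0,\log)$. We also use $\log^*=\max(1,\log)$.

\section{Small points conjectures}\label{sec:conj}

In this section we fix the definitions. Let $X$ be a curve of genus $g\geq 2$ over a number field $K$, and let $x\in X(\bar K)$.

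Choose a finite extension $L$ of $K$ such that $x\in X(L)$ and $X_L$ has semi-stable reduction. Let $\mathcal X$ be the minimal regular model of $X_L$ over the integers of $L$, let $\omega$ be its relative dualizing sheaf with the Arakelov metric, and let $(\cdot,\cdot)$ be the Arakelov intersection product \cite{Ar,Fa}. We view $x$ as a section of $\mathcal X$. The stable Arakelov height $h(x)=(\omega,x)/[L:\QQ]$ is independent of $L$. Since $(\omega,x)$ is the Arakelov degree of $x^*\omega$, any rational differential $\eta$ on $X_L$ without zero or pole at $x$ satisfies
\begin{equation}\label{eq:h}
[L:\QQ]\,h(x)=-\sum_v\log\|\eta\|_v(x).
\end{equation}
For finite $v$, the norm is the one for which a generator of $x^*\omega$ at $v$ has length one. For an embedding $v$ it is the Arakelov metric, which we recall in Section \ref{sec:heights}. Further, $h_{NT}(x)$ denotes the N\'eron--Tate height of $(2g-2)x-\Omega^1$ in the Jacobian, taken with respect to a symmetric theta divisor.

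We state Szpiro's conjecture \cite{Sz85} in the form used in \cite{JK}.

\medskip
\noindent{\bf Conjecture $(sp)$.} \emph{Given $K$, $S$ and $g$, one can compute a constant $c$ such that every semi-stable curve over $K$ of genus $g$, whose set of bad places is $S$, has an algebraic point $x$ with $h(x)\leq c$.}
\medskip

A variant $(sp)^*$, see \cite[Section 2]{JK}, asks for two distinct points with effectively bounded $h_{NT}$.

\section{Statements of results}\label{sec:results}

The following notation is in force for the rest of the paper. Let $X$ be a curve over $K$ of genus $g\geq 2$, and let $S$ be its set of places of bad reduction. We do not assume that $X$ is semi-stable. We put
$$d=[K:\QQ],\qquad N_S=\prod_{v\in S}N_v,\qquad \nu=d(5g)^5.$$
We suppose that there is a finite morphism $\varphi:X\to\PP^1_K$ of prime degree $q$ which becomes a cyclic cover over $\bar K$, and we let $\Gamma$ be the group of this cover. Let $P_0,\dots,P_n\in X(\bar K)$ be the ramification points. They are totally ramified, so Hurwitz's formula gives
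\begin{equation}\label{eq:hurwitz}
2g=(n-1)(q-1),\qquad\text{hence}\qquad 2\leq n\leq 2g+1,\quad q\leq 2g+1.
\end{equation}
On composing $\varphi$ with an automorphism of $\PP^1_{\bar K}$, we obtain a function $t$ on $X_{\bar K}$ with $t(P_0)=\infty$, $t(P_1)=0$ and $t(P_2)=1$. We write $\lambda_i=t(P_i)$ for $1\leq i\leq n$.

\begin{theorem}\label{thm:main}
Let $x\in X(\bar K)$ be different from $P_0,\dots,P_n$. If $t(x)$ is a root of unity, then
$$\max\bigl(h_{NT}(x),h(x)\bigr)\leq \bigl(e^{5dg}N_SD_K\bigr)^{d(6g)^4}\leq \nu^{d\nu}(N_SD_K)^\nu.$$
In particular, infinitely many $x\in X(\bar K)$ satisfy these inequalities.
\end{theorem}

Theorem 3.1 of \cite{JK} asserts that, for infinitely many $x$, the logarithm of the left hand side is at most $\nu^{d\nu}(N_SD_K)^\nu$. It therefore follows from Theorem \ref{thm:main}, and so do $(sp)$ and $(sp)^*$ for our curves. The case $g=2$ gives \cite[Theorem 3.3]{JK}. A bound polynomial in $N_SD_K$ was already available from \cite[Proposition 5.3]{JK} and \cite{Wi}, with a constant of size $\nu^{8^gd\nu}$.

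The main step is the next proposition, which does not involve $K$ or $S$.

\begin{proposition}\label{prop:comparison}
Every $x\in X(\bar K)$ different from $P_0,\dots,P_n$ satisfies
$$h(x)\leq (3g+1)h_W(t(x))+(g+1)\sum_{i=1}^n h_W(\lambda_i)+5g.$$
\end{proposition}

\section{Green functions, smooth charts and heights}\label{sec:heights}

In this section we estimate the norm of $dt$, first at the infinite and then at the finite places, and we prove Proposition \ref{prop:comparison}. We then compare $h_{NT}$ with $h$. We fix a point $x\in X(\bar K)$ different from the $P_i$, and we put $a=t(x)$.

Choose an embedding $\bar K\hookrightarrow\CC$ and regard $X$ as a Riemann surface. We recall the basic facts from \cite{Ar,Fa}. Let $\eta_1,\dots,\eta_g$ be a basis of the holomorphic differentials which is orthonormal for $\frac i2\int_X\eta\wedge\bar\eta'$. Then $\mu=\frac{i}{2g}\sum\eta_j\wedge\bar\eta_j$ is a probability measure. The Green function $\gr(P,Q)=\log G(P,Q)$ is symmetric, smooth off the diagonal and invariant under the automorphisms of $X$. It satisfies $\int_X\gr(P,\cdot)\mu=0$, and $\partial\bar\partial\gr(P,\cdot)=\pi i\mu$ away from $P$. The Arakelov metric is defined by
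\begin{equation}\label{eq:metric}
\gr(P,Q)=\log|z(Q)|-\log\|dz\|(P)+o(1)\qquad(Q\to P),
\end{equation}
where $z$ is a local coordinate vanishing at $P$. Its curvature form is $(2g-2)\mu$. It follows that a non-zero meromorphic section $\xi$ of $(\Omega^1)^{\otimes k}$, $k\geq0$, satisfies
\begin{equation}\label{eq:green}
\log\|\xi\|=\sum_P\ord_P(\xi)\gr(P,\cdot)+\int_X\log\|\xi\|\,\mu.
\end{equation}
Indeed, $\log\|\xi\|-\sum\ord_P(\xi)\gr(P,\cdot)$ extends to a harmonic function on $X$. It is therefore constant, and integration gives its value.

For $b\in\CC$ we define
$$U(b)=\int_X\log|t-b|\,\mu,\qquad\text{and we put}\qquad I=\int_X(U\circ t)\,\mu.$$

\begin{lemma}\label{lem:formula}
We have
$$q\log\|dt\|(x)=q\log q+(q-1)\sum_{i=1}^n\log|a-\lambda_i|-(2g-2)U(a)-I.$$
\end{lemma}

The proof applies (\ref{eq:green}) twice and reads off the constants at $P_0$. The identity (\ref{eq:dejong}) below is de Jong's, see \cite[Section 4]{dJ}.

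\begin{proof}
Let $z$ be a local coordinate at $P_0$ with $t=z^{-q}$. For $Q\neq P_0$, the function $t-t(Q)$ has divisor $\sum_{\gamma\in\Gamma}\gamma Q-qP_0$. Thus (\ref{eq:green}) gives
$$\log|t-t(Q)|+q\gr(P_0,\cdot)=\sum_{\gamma\in\Gamma}\gr(\gamma Q,\cdot)+U(t(Q)).$$
Let the variable tend to $P_0$. As $\Gamma$ fixes $P_0$, we have $\gr(\gamma Q,P_0)=\gr(P_0,Q)$, and (\ref{eq:metric}) yields
$$-q\log\|dz\|(P_0)=q\gr(P_0,Q)+U(t(Q)).$$
Integration over $Q$ against $\mu$ shows that $-q\log\|dz\|(P_0)=I$. Hence
\begin{equation}\label{eq:dejong}
U\circ t=I-q\gr(P_0,\cdot),
\end{equation}
and (\ref{eq:metric}) shows that $U\circ t=-q\log|z|+o(1)$ near $P_0$.

Now consider $\xi=(dt)^{\otimes q}/\prod_{i=1}^n(t-\lambda_i)^{q-1}$. At each of $P_1,\dots,P_n$, the numerator and the denominator vanish to the same order $q(q-1)$. So $\xi$ has no zeros or poles outside $P_0$. By (\ref{eq:green}) and (\ref{eq:dejong}), and because $\xi$ has degree $q(2g-2)$, the function
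$$\log\|\xi\|+(2g-2)\,U\circ t$$
is constant. Since $n(q-1)-q-1=2g-2$ by (\ref{eq:hurwitz}), near $P_0$ we have
$$\xi=(-q)^qz^{q(2g-2)}\bigl(1+O(z)\bigr)(dz)^{\otimes q}.$$
The constant is therefore $q\log q+q\log\|dz\|(P_0)=q\log q-I$. Evaluation at $x$ gives the lemma.
\end{proof}

Both $U(a)$ and $I$ occur with a minus sign. Thus we need only upper bounds for them, and branch points which lie close together cause no difficulty.

\begin{lemma}\label{lem:infinite}
If $R=\max(|a|,|\lambda_1|,\dots,|\lambda_n|)$, then
$$-\log\|dt\|(x)\leq\sum_{i=1}^n\log^+\frac1{|a-\lambda_i|}+g\log(2R)+g-\log q.$$
\end{lemma}

\begin{proof}
The only branch point in the disc $\{R<|t|\leq\infty\}$ is $\infty$, and the only point above it is $P_0$. Hence the preimage of this disc in $X$ is a disc $\{|z|<1\}$, with $t=Rz^{-q}$. On it we expand $\eta=\eta_j$ as $\sum_{k\geq0}c_kz^kdz$. In polar coordinates we find
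\begin{align*}
\frac i2\int_{|z|<1}\log\frac1{|z|}\;\eta\wedge\bar\eta
&=\sum_{k\geq0}\frac{2\pi|c_k|^2}{(2k+2)^2}\\
&\leq\frac12\sum_{k\geq0}\frac{2\pi|c_k|^2}{2k+2}
=\frac12\cdot\frac i2\int_{|z|<1}\eta\wedge\bar\eta\leq\frac12.
\end{align*}
Averaging over $j$ gives $\int_X\log^+(|t|/R)\,\mu\leq q/2$. We now integrate the inequality
$$\log|t-b|\leq\log(2R)+\log^+(|t|/R)+\log^+(|b|/R)$$
and we obtain $U(b)\leq\log(2R)+q/2+\log^+(|b|/R)$. Therefore $U(a)\leq\log(2R)+q/2$ and $I\leq\log(2R)+q$, so that
$$(2g-2)U(a)+I\leq(2g-1)\log(2R)+gq.$$
We insert this in Lemma \ref{lem:formula} and divide by $q$. The claim follows, because $q\geq2$ and $R\geq|\lambda_2|=1$.
\end{proof}

We turn to the finite places. By Kummer theory, the function field of $X_{\bar K}$ is $\bar K(t,y)$, where $y$ can be chosen so that $y(x)=1$ and
\begin{equation}\label{eq:kummer}
y^q=\prod_{i=1}^n\Bigl(\frac{t-\lambda_i}{a-\lambda_i}\Bigr)^{r_i},\qquad 1\leq r_i\leq q-1.
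\end{equation}
We take $L$ and $\mathcal X$ as in Section \ref{sec:conj}, with $L$ so large that $t$, $y$ and all $P_i$ are defined over $L$.

\begin{lemma}\label{lem:finite}
For every finite place $v$ of $L$ we have
$$-\log\|dt\|_v(x)\leq\sum_{i=1}^n\log^+\frac1{|a-\lambda_i|_v}-2\log|q|_v.$$
\end{lemma}

The proof needs no description of the fibres of $\mathcal X$, and it covers the places above $q$. It uses an easy case of the mapping property studied by Liu and Tong \cite{LT}.

\begin{proof}
Let $\OO\subset L$ be the valuation ring of $v$. Choose $j$ such that $|a-\lambda_j|_v$ is minimal, and put $\rho=q^2(a-\lambda_j)$ and $b_i=(a-\lambda_j)/(a-\lambda_i)\in\OO$. It suffices to show that $\|dt\|_v(x)\geq|\rho|_v$.

The substitution $t=a+\rho z$, $y=1+qu$ turns (\ref{eq:kummer}) into $f(z,u)=0$, where
$$f=\frac{1}{q^2}\Bigl((1+qu)^q-\prod_{i=1}^n(1+q^2b_iz)^{r_i}\Bigr).$$
Both terms in the bracket are congruent to $1$ modulo $q^2$, so $f\in\OO[z,u]$. Moreover $\partial f/\partial u=(1+qu)^{q-1}$. Hence
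$$V=\Spec\OO\bigl[z,u,(1+qu)^{-1}\bigr]/(f)$$
is \'etale over $\Spec\OO[z]$. In particular $V$ is smooth over $\OO$, and $dz$ generates $\Omega^1_{V/\OO}$. The generic fibre of $V$ is $X_L\setminus\{P_0,\dots,P_n\}$, and $x$ extends to the section $z=u=0$ of $V$.

Take a projective closure of $V$, normalize it and resolve its singularities \cite[Section 8.3]{Li}. As $V$ is regular, the result is a regular projective model of $X_L$ over $\OO$ which contains $V$ as an open subscheme. Every such model dominates the minimal one \cite[Section 9.3]{Li}. So there is a morphism $\psi:V\to\mathcal X_\OO$ which is the inclusion on generic fibres. It carries the section $x$ of $V$ to the section $x$ of $\mathcal X_\OO$.

Since $\mathcal X$ is regular, its sections lie in the smooth locus, where $\omega=\Omega^1$. Let $\theta$ generate $\Omega^1_{\mathcal X_\OO/\OO}$ near the section $x$. Then $\psi^*\theta$ is a regular differential near the section $x$ of $V$, and so $\theta(x)=c\,dz(x)$ with $c\in\OO$. As $\|\theta\|_v(x)=1$, we get $\|dz\|_v(x)\geq1$. Finally $dt=\rho\,dz$, which gives $\|dt\|_v(x)\geq|\rho|_v$.
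\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
We use (\ref{eq:h}) with $\eta=dt$, and we sum the inequalities of Lemmas \ref{lem:infinite} and \ref{lem:finite}. The mean of $\log R$ over the embeddings of $L$ is at most $h_W(a)+\sum h_W(\lambda_i)$, and the sum of $-\log|q|_v$ over the finite places is $[L:\QQ]\log q$. Since $h_W(1/\alpha)=h_W(\alpha)$, we obtain
$$h(x)\leq\sum_{i=1}^nh_W(a-\lambda_i)+g\Bigl(h_W(a)+\sum_{i=1}^nh_W(\lambda_i)+\log2+1\Bigr)+\log q.$$
Now $h_W(a-\lambda_i)\leq h_W(a)+h_W(\lambda_i)+\log2$. By (\ref{eq:hurwitz}), the coefficient of $h_W(a)$ is then $n+g\leq3g+1$, and the constant term is at most $(3g+1)\log2+g+\log(2g+1)\leq5g$.
\end{proof}

The last lemma of this section is needed only for the statement about $h_{NT}$. Its proof is Szpiro's computation, as in \cite[Lemma 4.4]{JK}. It uses the adjunction formula $(x,x)=-(\omega,x)$ and two basic theorems of Faltings \cite[Theorems 4 and 5]{Fa}. First, if an Arakelov $\QQ$-divisor on $\mathcal X$ has degree zero and is orthogonal to all components of all fibres, then its self-intersection is $-2[L:\QQ]$ times the N\'eron--Tate height of its class. Second, $(\omega,\omega)\geq0$.

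\begin{lemma}\label{lem:nt}
We have $h_{NT}(x)\leq2g(g-1)h(x)$.
\end{lemma}

\begin{proof}
Put $E=(2g-2)x-\omega$. The intersection form on the components of a fibre is negative semi-definite, and its kernel is spanned by the whole fibre. As $E$ has degree zero, there is thus a vertical $\QQ$-divisor $\Phi$ such that $E+\Phi$ is orthogonal to all components of all fibres, and $(\Phi,\Phi)\leq0$. Hence
$$(E,E)=(E+\Phi,E+\Phi)+(\Phi,\Phi)\leq-2[L:\QQ]\,h_{NT}(x).$$
On the other hand, adjunction gives
$$(E,E)=(\omega,\omega)-4g(g-1)(\omega,x)\geq-4g(g-1)[L:\QQ]\,h(x).$$
The two inequalities prove the lemma.
\end{proof}

\section{Cyclic covers of prime degree}\label{sec:cyclic}

In this section we bound $h_W(\lambda_i)$ and we prove Theorem \ref{thm:main}. Since $\lambda_1=0$ and $\lambda_2=1$ have height zero, we consider $\lambda=\lambda_i$ with $3\leq i\leq n$. We put $M=K(\lambda)$.

\begin{lemma}\label{lem:units}
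We have $[M:K]\leq24g^4$. If $v\notin S$ is a finite place of $K$ which does not divide $q$, then $M/K$ is unramified at $v$, and $\lambda$ and $1-\lambda$ are units at all places above $v$.
\end{lemma}

This is due to de Jong and R\'emond \cite[Section 2]{JR}. We derive it from the theorem of Deligne and Mumford \cite[Theorem 1.11]{DM} that the automorphism scheme of a stable curve is finite and unramified over the base.

\begin{proof}
Every conjugate of $\lambda$ over $K$ is the cross-ratio of four distinct branch points of $\varphi$. There are at most $2g+2$ branch points, and so $[M:K]\leq(2g+2)(2g+1)(2g)(2g-1)\leq24g^4$.

Let $F$ be the maximal unramified extension of the completion $K_v$, let $\OO$ be its valuation ring, and choose any $K$-embedding $\bar K\hookrightarrow\bar F$. It suffices to show that $\lambda$ and $1-\lambda$ lie in $\OO^\times$. The ring $\OO$ is strictly henselian, so a finite unramified $\OO$-scheme is a disjoint union of closed subschemes of $\Spec\OO$. Hence the $\bar F$-points of such a scheme extend to pairwise disjoint sections over $\OO$. We use this fact twice.

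Let $\mathcal Y$ be the smooth projective model of $X_F$ over $\OO$, and let $\gamma$ generate $\Gamma$. Applied to the automorphism scheme of $\mathcal Y$, the fact shows that $\gamma$ is an automorphism of $\mathcal Y$ which has order $q$ on both geometric fibres. Let $Z\subset\mathcal Y$ be its scheme of fixed points, and let $z$ be a uniformizer at a fixed point of a geometric fibre. Then $\gamma^*z-z$ is again a uniformizer. Otherwise $\gamma^*z=z+cz^j+\cdots$ with $c\neq0$ and $j\geq2$, and iteration gives $z=z+qcz^j+\cdots$, which is impossible as $q\in\OO^\times$. So the proper $\OO$-scheme $Z$ has finite and reduced geometric fibres, and it is therefore finite and unramified. Applied to $Z$, the fact shows that $P_0,\dots,P_n$ extend to pairwise disjoint sections of $\mathcal Y$.

In particular $t$ is defined over $F$. Its divisor on $\mathcal Y$ is $qP_1-qP_0$ plus a multiple of the special fibre. This multiple is zero, because $t(P_2)=1$ and $P_2$ meets neither $P_0$ nor $P_1$. So $t$ is a unit along $P_i$, that is $\lambda\in\OO^\times$. The same argument for $1-t$, with $P_1$ and $P_2$ interchanged, gives $1-\lambda\in\OO^\times$.
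\end{proof}

We now state the Diophantine input. Let $\Sigma$ be a set of $s\geq2$ places of $M$ which contains the infinite places. Let $R_\Sigma$ be the $\Sigma$-regulator, and let $N_{\max}$ be the largest norm of a finite place in $\Sigma$. Gy\H{o}ry and Yu \cite[Theorem 1]{GY}, in the form given in \cite[Theorem A]{Gy}, proved that if $\lambda$ and $1-\lambda$ are $\Sigma$-units, then
\begin{equation}\label{eq:gy}
h_W(\lambda)\leq\bigl(16[M:\QQ]s\bigr)^{2s+6}\,N_{\max}\,R_\Sigma\Bigl(1+\frac{\log^*R_\Sigma}{\log^*N_{\max}}\Bigr).
\end{equation}
We also use the standard estimate \cite[Section 3.3]{BEG}
\begin{equation}\label{eq:regulator}
R_\Sigma\leq D_M^{1/2}(\log^*D_M)^{[M:\QQ]-1}\prod_{w\in\Sigma\text{ finite}}\log N_w.
\end{equation}

\begin{lemma}\label{lem:branch}
If $A=e^{5dg}N_SD_K$ and $m=24dg^4$, then $h_W(\lambda)\leq A^{53m}$.
\end{lemma}

\begin{proof}
We bound each factor in (\ref{eq:gy}) by a power of $A$. Let $N$ be the product of the primes dividing $qN_S$, and let $k-1\geq1$ be their number. Then $k!\leq N\leq qN_S$. Since $q\leq2g+1\leq e^g$, we have $e^{4dg}ND_K\leq A$. It follows that
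$$k^k\leq(k!)^2\leq A^2,\qquad(4m)^k\leq(4dg)^{4k}\leq(e^{4dg}k!)^4\leq A^4,$$
and in particular $m\leq A^2$.

Let $\Sigma$ consist of the infinite places of $M$ and the places dividing $N$. By Lemma \ref{lem:units}, $\lambda$ and $1-\lambda$ are $\Sigma$-units and $[M:\QQ]\leq m$. Hence $2\leq s\leq mk$, and
$$\bigl(16[M:\QQ]s\bigr)^{2s+6}\leq(16m^2k)^{3mk}\leq A^{30m},\qquad N_{\max}\leq\prod_{w\mid N}N_w\leq A^m.$$

The different of $M/K$ divides that of $M/\QQ$, and by Lemma \ref{lem:units} it is supported above $N$. Let $w$ lie above the prime $p$, with ramification index $e_w$ and residue degree $f_w$ over $\QQ$. By the theorem of Dedekind and Hensel, the exponent of $w$ in the different is at most $e_w-1+\ord_w(e_w)$. So $w$ contributes at most $(pm)^{e_wf_w}$ to its norm, and
$$D_M\leq D_K^m\prod_{p\mid N}(pm)^m\leq(D_KNm^k)^m\leq A^{5m}.$$
As $\log^*D_M\leq mD_M^{1/m}$, the estimate (\ref{eq:regulator}) gives $R_\Sigma\leq m^mD_M^{3/2}A^m\leq A^{11m}$. The last factor in (\ref{eq:gy}) is then at most $1+\log A^{11m}\leq A^{11m}$. The four exponents add up to $(30+1+11+11)m=53m$.
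\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ and $m$ be as in Lemma \ref{lem:branch}. We have $h_W(t(x))=0$, and at most $n-2\leq2g-1$ of the $\lambda_i$ have non-zero height. Thus Proposition \ref{prop:comparison} and Lemma \ref{lem:branch} give
$$h(x)\leq(g+1)(2g-1)A^{53m}+5g\leq5g^2A^{53m}.$$
By Lemma \ref{lem:nt}, and because $10g^4\leq m\leq A^m$, we conclude that
$$\max\bigl(h_{NT}(x),h(x)\bigr)\leq10g^4A^{53m}\leq A^{54m}=A^{d(6g)^4}.$$
Further $d(6g)^4\leq\nu/(2g)$, and hence
$$A^{d(6g)^4}\leq e^{5d\nu/2}(N_SD_K)^\nu\leq\nu^{d\nu}(N_SD_K)^\nu.$$
Finally, there are infinitely many roots of unity different from $\lambda_1,\dots,\lambda_n$, and each of them is the value of $t$ at an unramified point of $X(\bar K)$.
\end{proof}

We end with a remark on the excluded points. The $q$-fold differential $\xi$ in the proof of Lemma \ref{lem:formula} has divisor $q(2g-2)P_0$, so $(2g-2)P_0-\Omega^1$ is a torsion class. As the numbering of the $P_i$ is arbitrary, we recover the well-known fact that $h_{NT}(P_i)=0$ for all $i$. For $q=2$ this also gives the bound for Weierstrass points in \cite[Theorem 3.2]{JK}.

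\end{document}
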